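# Nonnegative linearisation for the Askey-Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Askey-Wilson polynomials with absolutely continuous orthogonality measure whose linearisation coefficients are nonnegative. Three inequalities are necessary and sufficient. Two of them are the analogues of the conditions in Gasper's theorem on Jacobi polynomials. The third compares two infinite $q$-shifted factorials. The proof uses contiguous relations for the integral of a product of three Askey-Wilson polynomials.

## 1. Introduction

A system of orthogonal polynomials has nonnegative linearisation if the product of any two members is a linear combination of members with nonnegative coefficients. Spherical functions on compact groups and quantum groups have this property because of the Clebsch-Gordan decomposition. In general it is the property needed for a convolution structure, or hypergroup, on the degrees, see Askey [2, Lecture 5] and Lasser [13]. In this paper we decide when it holds for the four-parameter family of Askey-Wilson polynomials [3].

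For the Jacobi polynomials the problem was solved by Gasper [4], see also Kahler [8]. All coefficients are nonnegative as soon as two of them are, namely the coefficient of $p_1$ in $p_1^2$ and the coefficient of $p_2$ in $p_2^2$. Gasper's proof rests on a three-term recurrence for the coefficients due to Hylleraas [7].

For the Askey-Wilson polynomials several subfamilies have been treated by explicit formulas. The continuous $q$-ultraspherical case goes back to Rogers, see [6, §8.5]. The continuous $q$-Jacobi case was studied by Rahman [14] and Gasper [5]. Koelink and Van der Jeugt [10, §5] consider the two-parameter family of spherical functions on the quantum $SU(2)$ group. They express the coefficients as a product of two ${}_4\varphi_3$-series, which is a square on a one-parameter subfamily, cf. Koornwinder [11]. The closest earlier work on the full family is that of Szwarc [15], [16], who derives sufficient conditions from monotonicity properties of recurrence coefficients. To our knowledge no necessary and sufficient condition was known.

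Let $p_n=p_n(\cdot\,;a,b,c,d|q)$ with $|a|,|b|,|c|,|d|\le1$. Our main result, Theorem 7.1, says that nonnegative linearisation holds if and only if Gasper's two coefficients are nonnegative and
$$(a,b,c,d;q)_\infty\ge(-a,-b,-c,-d;q)_\infty .$$
None of the three conditions follows from the other two.

In §2 we show that the conditions are necessary. In §3 we derive relations between the integrals $\int p_lp_mp_n$ for neighbouring degrees, which replace the recurrence of Hylleraas. They are used in two directions. In §4 nonnegativity is proved in the limit of infinite degree, where the third condition enters, and is then carried down to finite degree. In §5 and §6 it is carried up from low degree, and we show that at each degree one of the two methods applies. The cases $abcd\le q$ and $abcd>q$ correspond to $\alpha+\beta+1\ge0$ and $\alpha+\beta+1<0$ for the Jacobi polynomials. For measures with discrete mass points we have only a partial result, see Remark 7.3(iv).

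We use the notation of Gasper and Rahman [6] for $q$-shifted factorials, and $0<q<1$ throughout.

## 2. Askey-Wilson polynomials and linearisation coefficients

### 2.1. The parameters

We assume that $a,b,c,d$ lie in the closed unit disc, that they are real or occur in conjugate pairs, and that no product of two of them equals $1$. Put
$$\phi(z)=(1-az)(1-bz)(1-cz)(1-dz)=1+e_1z+e_2z^2+e_3z^3+e_4z^4,$$
$$\beta=e_4/q,\qquad s_0=1+e_2+e_4,\qquad s_1=e_1+e_3 .$$
The $e_i$ are real and $|e_4|<1$.

Choose $\varepsilon$ with $\varepsilon^2=e_4$, let $A_\pm=\frac12(e_1\mp e_3/\varepsilon)$, and define
$$E(x_1,\dots,x_r)=\sum_\pm\frac{A_\pm}{\prod_i(1\mp\varepsilon x_i)},\qquad
F(x_1,\dots,x_r)=\sum_\pm\frac{\pm\varepsilon A_\pm}{\prod_i(1\mp\varepsilon x_i)} .$$
These functions are real and extend continuously to $e_4=0$. In one variable
$$E(x)=\frac{e_1-e_3x}{1-e_4x^2},\qquad F(x)=\frac{e_1e_4x-e_3}{1-e_4x^2},\qquad (1+e_4x)E(x)-(1+x)F(x)=s_1. \tag{2.1}$$
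Each identity below that is linear in $(e_1,e_3)$ can be checked on the coefficient of $A_+$, since $\varepsilon\mapsto-\varepsilon$ interchanges $A_+$ and $A_-$.

To keep track of signs we put
$$\theta(x)=\int_0^x\frac{dt}{1-e_4t^2},\qquad \theta_n=\theta(q^n),\qquad\Theta=2\theta_0+\theta_1,\qquad y(\theta)=A_+e^{\varepsilon\theta}+A_-e^{-\varepsilon\theta}.$$
So $y''=e_4y$, $y(0)=e_1$ and $y'(0)=-e_3$. Since $e^{\varepsilon\theta(x)}=\sqrt{1-e_4x^2}/(1-\varepsilon x)$, we have for $x_i\in[-1,1]$
$$\operatorname{sgn}E(x_1,\dots,x_r)=\operatorname{sgn}y\Big(\sum\theta(x_i)\Big),\qquad \operatorname{sgn}F(x_1,\dots,x_r)=\operatorname{sgn}y'\Big(\sum\theta(x_i)\Big). \tag{2.2}$$
If $e_4<0$, then $|\varepsilon|\theta_0<\pi/4$. Hence, for any $e_4$, either $y\equiv0$, or $y$ has at most one zero in $[-\theta_0,\Theta]$ and this zero is simple.

**Lemma 2.1.** *We have $s_0\ge|s_1|$, $\ |e_1-e_3|\le2(1-e_4)$, and $x|E(x)|\le1+x$ for $0\le x\le1$.*

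*Proof.* The first inequality is $\phi(\pm1)\ge0$. Label the parameters so that $\{a,b\}$ and $\{c,d\}$ are closed under conjugation. Then $|a+b|\le1+ab$ and $|c+d|\le1+cd$. The second inequality follows from
$$e_3-e_1=(a+b)(1-cd)+(c+d)(1-ab).$$
Apply it to the parameters multiplied by $\sqrt x$ to get $x|E(x)|\le2\sqrt x\le1+x$. ∎

### 2.2. The polynomials

Let $X=z+z^{-1}$, and let $P_n$ be the multiple of $p_n(X/2;a,b,c,d|q)$ that is monic in $X$. It is a positive multiple. The $P_n$ are orthogonal for an absolutely continuous probability measure $\mu$. We need three standard facts, see [3] or [9, §3.1].

The first is the recurrence $XP_n=P_{n+1}+B_nP_n+C_nP_{n-1}$. Here $C_0=0$, and for $n\ge1$, $x=q^{n-1}$,
$$C_n=\frac{(1-qx)(1-\beta x)\,N(x)}{(1-\beta x^2)(1-qe_4x^2)}>0, \tag{2.3}$$
$$N(x)=\frac{(1-abx)(1-acx)\cdots(1-cdx)}{(1-e_4x^2)^2}=1-e_2x+e_4x^2-x^2E(x)F(x).$$
For $n=1$ the factor $1-\beta$ is to be cancelled. The squared norm of $P_n$ is $h_n=C_1\cdots C_n$.

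The second is the $q$-difference equation. With $V(z)=\phi(z)/((1-z^2)(1-qz^2))$ and $\Lambda_n=q^{-n}(1-q^n)(1-\beta q^n)$, it reads
$$V(z)\big(P_n[qz]-P_n[z]\big)+V(z^{-1})\big(P_n[z/q]-P_n[z]\big)=\Lambda_nP_n[z]. \tag{2.4}$$
Square brackets indicate the dependence on $z$. The sequence $\Lambda_n$ is strictly increasing and $\Lambda_0=0$.

The third concerns the operators
$$Df=\frac{f[q^{-1/2}z]-f[q^{1/2}z]}{(q^{-1/2}-q^{1/2})(z-z^{-1})},\qquad Sf=\frac{f[q^{-1/2}z]+f[q^{1/2}z]}2,$$
which satisfy $D(fg)=Df\,Sg+Sf\,Dg$. A tilde always means that all four parameters are multiplied by $q^{1/2}$. Then
$$DP_n=[n]\tilde P_{n-1},\qquad [n]=\frac{q^{-n/2}-q^{n/2}}{q^{-1/2}-q^{1/2}}. \tag{2.5}$$
Note that $\tilde E(x_1,\dots,x_r)=q^{1/2}E(qx_1,\dots,qx_r)$, $\ \tilde F(x)=q^{3/2}F(qx)$ and $\tilde N(x)=N(qx)$.

Write $P_n=\sum_{k=0}^{2n}\pi_n(k)z^{k-n}$, so that $\pi_n(0)=1$ and $\pi_n(k)=\pi_n(2n-k)$. Expanding (2.4) at $z=0$ determines the $\pi_n(k)$ recursively. With $x=q^{n-1}$ the first two steps give
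$$\pi_n(1)=\frac{1-qx}{1-q}E(x), \tag{2.6}$$
$$\pi_n(2)=\frac{1-qx}{(1-q^2)(1-\beta x^2)}\Big\{(1-\beta)(q+x)+(1-x)\Big(s_0+\frac{(qe_1-e_3x)E(x)}{1-q}\Big)\Big\}. \tag{2.7}$$
Moreover $B_n=\pi_n(1)-\pi_{n+1}(1)$. Hence $B_n=O(q^n)$, $C_n=1+O(q^n)$, and $h_n$ has a positive limit.

Multiply the recursion by $q^n$ and let $n\to\infty$. It follows that $\gamma_k=\lim_n\pi_n(k)$ exists, and that $\Gamma(z)=\sum\gamma_kz^k$ satisfies
$$(1-z^2)(1-qz^2)\Gamma(z)=\phi(z)\Gamma(qz). \tag{2.8}$$
So $\Gamma(z)=H(z)/(z^2;q)_\infty$ with $H(z)=\prod_{j\ge0}\phi(q^jz)=(az,bz,cz,dz;q)_\infty$.

### 2.3. Three necessary conditions

The linearisation coefficients and the triple integrals are defined by
$$P_lP_m=\sum_kg_k(l,m)P_{l+m-k},\qquad I(l,m,n)=\int P_lP_mP_n\,d\mu=h_n\,g_{l+m-n}(l,m).$$
Nonnegative linearisation means $I\ge0$. We have $g_0=1$ and $g_1(l,m)=\pi_l(1)+\pi_m(1)-\pi_{l+m}(1)$. By (2.6) this gives
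$$g_1(l,m)=\frac{(1-q^l)(1-q^m)(1-e_4q^{l+m-2})}{1-q}\,E(q^{l-1},q^{m-1},q^{l+m-1}). \tag{2.9}$$
The recurrence gives
$$g_2(2,m)=C_m+C_{m+1}-C_1+(B_m-B_0)(B_m-B_1). \tag{2.10}$$
In general $g_k(l,m)$ is a matrix entry of $P_l(J)$, where $J$ is the tridiagonal matrix of the recurrence. Since $B_n\to0$ and $C_n\to1$,
$$\lim_{m\to\infty}g_k(l,m)=\pi_l(k). \tag{2.11}$$

**Proposition 2.2.** *Nonnegative linearisation implies*

- **(A)** $\ e_1(1+e_4+2qe_4)\ge e_3(2+q+qe_4)$;
- **(B)** $\ C_2+C_3-C_1+(B_2-B_0)(B_2-B_1)\ge0$;
- **(C)** $\ H(1)\ge H(-1)$.

*Proof.* Condition (A) is $E(1,1,q)\ge0$, that is $g_1(1,1)\ge0$. Condition (B) is $g_2(2,2)\ge0$. By (2.11) all $\gamma_k$ are nonnegative. So $\Gamma(x)\ge\Gamma(-x)$ for $0<x<1$, and (C) follows. ∎

**Lemma 2.3.** *Assume (A) and (C). Then $y\ge0$ on $[0,\Theta]$. In particular $e_1\ge0$, $\ \pi_n(1)\ge0$, $\ g_1(l,m)\ge0$, and $I(l,m,n)\ge0$ for $l\le1$.*

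*Proof.* Condition (A) says $y(\Theta)\ge0$, so it suffices to prove $y(0)\ge0$. If $y(0)<0$, then the only zero of $y$ in $[-\theta_0,\Theta]$ is positive, and $y<0$ on $[-\theta_0,0]$. Now $\phi(x)-\phi(-x)=2x(e_1+e_3x^2)$ has the sign of $E(-x^2)$. Hence $0\le\phi(x)<\phi(-x)$ on $(0,1]$, which contradicts (C). The other statements follow from (2.2), (2.6) and (2.9). ∎

## 3. Contiguous relations for the triple integrals

We start with a convenient form of the structure relation for the Askey-Wilson polynomials, cf. Koornwinder [12]. For $n\ge1$ and $x=q^n$ put
$$K_n^+=\frac{1-\beta x^2}{1-x}\tilde P_n+q^{-1/2}xF(x)\tilde P_{n-1},\qquad \xi_n^+=\beta q^n,$$
$$K_n^-=\frac{1-\beta x^2}{x(1-\beta x)}\tilde C_{n-1}\tilde P_{n-2}-q^{-1/2}E(x/q)\tilde P_{n-1},\qquad\xi_n^-=q^{-n}.$$

By (2.3) the positive number $\omega=[n]^2\tilde h_{n-1}/(\Lambda_nh_n)$ does not depend on $n\geq 1$. So (2.5) gives, for every polynomial $f$,
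$$\int DP_n\,Df\,d\tilde\mu=\omega\Lambda_n\int P_nf\,d\mu. \tag{3.1}$$

**Lemma 3.1.** *With $R_n=2SP_n/(q^{-n/2}-q^{n/2})$ we have*
$$2K_n^\pm=(1+\xi_n^\pm)X\tilde P_{n-1}+(1-\xi_n^\pm)R_n .$$

*Proof.* By the product rule and the case $n=1$ of (3.1),
$$\int SP_n\,DP_j\,d\tilde\mu=\omega\Lambda_1I(1,n,j)-[n]\int\tilde P_{n-1}\,SP_j\,d\tilde\mu .$$
This vanishes for $j\le n-2$. For $j=n-1$ it equals
$$[n]\tilde h_{n-1}\Big([n]\Lambda_1/\Lambda_n-\tfrac12\big(q^{(n-1)/2}+q^{(1-n)/2}\big)\Big).$$
It follows that, modulo a multiple of $\tilde P_{n-1}$,
$$R_n\equiv\frac{1+x}{1-x}\tilde P_n-\frac{1+\beta x}{1-\beta x}\tilde C_{n-1}\tilde P_{n-2}.$$
So the lemma holds modulo $\tilde P_{n-1}$. The coefficients of $z^{n-1}$ on both sides agree by (2.6) and (2.1). ∎

Now fix $l,m,n\ge1$ and choose a sign for each of them. Let $\xi_1,\xi_2,\xi_3$ be the corresponding numbers $\xi_l^\pm,\xi_m^\pm,\xi_n^\pm$. Put
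$$\mathcal K_1=\int K_l^\pm\tilde P_{m-1}\tilde P_{n-1}\,d\tilde\mu,\qquad\zeta_1=\Lambda_m+\Lambda_n-\Lambda_l,$$
and define $\mathcal K_2,\mathcal K_3,\zeta_2,\zeta_3$ by cyclic permutation.

**Proposition 3.2.** *There are a number $Y$ and a positive multiple $Z$ of $I(l,m,n)$, both independent of $i$ and of the signs, such that*
$$2\mathcal K_i=(1+\xi_i)Y+(1-\xi_i)\zeta_iZ,\qquad i=1,2,3. \tag{3.2}$$
*For $\beta\ne0$ it follows that*
$$(1+\xi_2)\mathcal K_1-(1+\xi_1)\mathcal K_2=(\xi_2-\xi_1)(\xi_3-\xi_1\xi_2)\Big(1-\frac\beta{\xi_1\xi_2\xi_3}\Big)Z. \tag{3.3}$$
*If moreover $\xi_1\xi_2\xi_3\ne\beta$, then*
$$\sum_{\mathrm{cyclic}}(\xi_2-\xi_3)(\xi_1-\xi_2\xi_3)\,\mathcal K_1=0. \tag{3.4}$$

*Proof.* Let $J_1=\int SP_l\,DP_m\,DP_n\,d\tilde\mu$, and define $J_2,J_3$ cyclically. By (3.1) and the product rule, $J_2+J_3=\omega\Lambda_lI(l,m,n)$, and cyclically. Hence $2J_i=\omega\zeta_iI(l,m,n)$. Lemma 3.1 now gives (3.2), with
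$$Y=\int X\tilde P_{l-1}\tilde P_{m-1}\tilde P_{n-1}\,d\tilde\mu,\qquad Z=\frac{\omega\, I(l,m,n)}{(q^{-1/2}-q^{1/2})[l][m][n]} .$$

For either sign $\Lambda_n=\lambda(\xi_n^\pm)$, where $\lambda(\xi)=\xi+\beta/\xi-1-\beta$. Therefore
$$(1+\xi_2)(1-\xi_1)\zeta_1-(1+\xi_1)(1-\xi_2)\zeta_2=2(\xi_2-\xi_1)\big(\lambda(\xi_3)-\lambda(\xi_1\xi_2)\big),$$
which gives (3.3). By (3.2) the determinant with rows $(\mathcal K_i,\,1+\xi_i,\,(1-\xi_i)\zeta_i)$ vanishes. Expanding it along the first column gives (3.4). ∎

We need one case of (3.4) explicitly.

**Proposition 3.3.** *Let $2\le l\le n$ and $0\le m\le l+n$. With $u=q^{l-1}$, $s=q^m$, $t=q^n$ we have*
$$\begin{aligned}
\frac{(q^2u-e_4st)(1-qe_4t^2)}{q(u-t)(1-e_4st)(1-\beta t)}\,C_{n+1}I(l,m,n)
={}&\frac{(q^2t-e_4su)(1-qe_4u^2)}{q(u-t)(1-e_4su)(1-\beta u)}\,C_l\,I(l-1,m,n+1)\\
&+\frac{q(1-q^2e_4ust)(1-\beta s^2)}{(1-e_4su)(1-e_4st)(1-qs)}\,I(l,m+1,n+1)\\
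&+(s-q^2ut)\,F(u,s,t)\,I(l,m,n+1).
\end{aligned}\tag{3.5}$$

*Proof.* Both sides are rational in $a,b,c,d$, so we may take these small and nonzero. Apply (3.4) with the parameters divided by $q^{1/2}$, the degrees $(l+1,m+1,n+2)$ and the signs $(-,+,-)$. The numbers $x_i=1/(q^2\xi_i)$ are then $u$, $1/(e_4s)$ and $t$, and (3.4) becomes
$$\sum_i\frac{x_i^2-q^2x_1x_2x_3}{\prod_{j\ne i}(x_i-x_j)}\,\mathcal K_i=0 .$$
Here $q\mathcal K_i=T_i-E(x_i)I(l,m,n+1)$, with
$$T_1=\frac{1-qe_4u^2}{qu(1-\beta u)}C_lI(l-1,m,n+1),\qquad T_2=\frac{q(1-\beta s^2)}{1-qs}I(l,m+1,n+1),$$
$$T_3=\frac{1-qe_4t^2}{qt(1-\beta t)}C_{n+1}I(l,m,n).$$
The coefficient of $-I(l,m,n+1)$ is the second divided difference of $(x^2-q^2x_1x_2x_3)E(x)$ at $x_1,x_2,x_3$. It equals
$$(1-q^2e_4x_1x_2x_3)E(x_1,x_2,x_3)=-(s-q^2ut)F(u,s,t).$$
Collecting terms gives (3.5). ∎

For §5 and §6 we put
$$\tau(x)=-\frac{xF(x)}{q^{1/2}(1+\beta x)},\qquad\eta(x)=\frac{q^{1/2}xE(x)}{1+qx}.$$
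Then, with $x=q^n$,
$$\begin{aligned}
\frac{K_n^+}{1+\xi_n^+}&=\frac{1-\beta x^2}{(1-x)(1+\beta x)}\tilde P_n-\tau(x)\tilde P_{n-1},\\
\frac{K_n^-}{1+\xi_n^-}&=\frac{1-\beta x^2}{(1+x)(1-\beta x)}\tilde C_{n-1}\tilde P_{n-2}-\eta(x/q)\tilde P_{n-1}.
\end{aligned}\tag{3.6}$$
Let $0<w\le1$ and $u=qwv$ with $0<v\le1$. If (A) and (C) hold, then by Lemma 2.3
$$\eta(w)-\tau(u)=\frac{q^{1/2}w(1-e_4uw)(1-e_4v^2)}{(1+qw)(1+\beta u)}\,E(v,w,u)\ge0. \tag{3.7}$$

## 4. Descent from infinite degree

In §§4–6 we assume (A) and (C). We first treat the limit coefficients $\gamma_k$. Note that
$$(1-q^2)\gamma_2=s_0+q-e_4+qe_1^2/(1-q),$$
so $\gamma_2\ge0$ is automatic for $e_4\le q$.

**Proposition 4.1.** *If $\gamma_2\ge0$, then $\gamma_k\ge0$ for all $k$.*

*Proof.* We construct numbers $r_1\ge r_2\ge\dots\ge1$, depending only on $q,e_2,e_4$, such that
$$(1-q^k)r_k+\frac{q-e_4q^k}{r_{k+2}}=1+q+e_2q^k,\qquad s_0+(q-e_4)\Big(1-\frac1{r_k}\Big)\ge0. \tag{4.1}$$
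Let $\mathcal J$ be the interval $\{v\ge0: s_0+(q-e_4)v\ge0\}$, which contains $0$. The function
$$f(x,v)=qv+\frac x{1-x}\big(s_0+(q-e_4)v\big)$$
is nondecreasing in both variables on $[0,q]\times\mathcal J$, and it maps this set into $\mathcal J$. Consider the map
$$(v_k)_{k\ge1}\mapsto\Big(f\Big(q^k,\frac{v_{k+2}}{1+v_{k+2}}\Big)\Big)_{k\ge1}$$
on nonincreasing sequences in $\mathcal J$. It is monotone and has bounded range, so the iterates of the zero sequence increase to a fixed point $(v_k)$. Then $r_k=1+v_k$ satisfies (4.1).

With $\gamma_{-1}=0$ put
$$W_k=(1-q^k)\gamma_k-e_1q^{k-1}\gamma_{k-1}-\frac{q-e_4q^{k-2}}{r_k}\,\gamma_{k-2}. \tag{4.2}$$
Then $W_1=0$ and $W_2=s_0+(q-e_4)(1-1/r_2)\ge0$. By (4.1), the coefficient of $z^{k+2}$ in (2.8) gives
$$W_{k+2}=r_kW_k+(e_1r_k+e_3)q^{k-1}\gamma_{k-1}. \tag{4.3}$$
If $s_1\ge0$, then $e_1r_k+e_3\ge0$, and induction gives $W_k\ge0$ and $\gamma_k\ge0$ for $k\ge3$.

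Now let $s_1<0$. Then $e_1>0$, since otherwise $\phi(x)<\phi(-x)$ on $(0,1]$, contrary to (C). Also $e_1\le1-e_4$ by Lemma 2.1. For $0\le t\le1$ replace $\phi$ by $\phi_t(z)=\phi(z)-ts_1z^3$, and define $H_t$ and $\gamma_k(t)$ accordingly. Only $e_3$ changes, so $r_k$, $\gamma_1$ and $\gamma_2$ do not depend on $t$. For $0<x\le1$ we have $\phi_t(x)\ge\phi(x)\ge0$ and
$$\phi(-x)\ge\phi_t(-x)\ge\phi_1(-x)=s_0x^2+(1-x^2)(1-e_1x-e_4x^2)\ge0 .$$
So $H_t(1)>H_t(-1)\ge0$ for $t>0$. The poles of $\Gamma$ at $z=\pm1$ give
$$\gamma_k(t)=\frac{H_t(1)+(-1)^kH_t(-1)}{2(q;q)_\infty}+o(1),\qquad k\to\infty, \tag{4.4}$$
uniformly in $t$. Both limits are positive for $t>0$.

Let $\mathcal T$ be the set of $t\in(0,1]$ for which all $\gamma_k(t)$ are nonnegative. It is closed in $(0,1]$, and $1\in\mathcal T$ by the first part of the proof.

Take $t\in\mathcal T$, and suppose that $W_k\ge0>W_{k+2}$ for some $k$. By (4.3), $e_1r_j+e_3<0$ for $j=k$, and hence for all $j\ge k$. So $W_{k+2i}<0$ for all $i\ge1$. But (4.2) and (4.4) give $\liminf W_j>0$. This contradiction shows that all $W_k$ are nonnegative.

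Since $e_1>0$, (4.2) now gives $\gamma_k(t)>0$ for $k\ge3$. Together with (4.4) this shows that $\mathcal T$ is open. So $\mathcal T=(0,1]$, and we let $t\downarrow0$. ∎

**Proposition 4.2.** *Let $L\ge2$. Suppose that $I(l,m,n)\ge0$ whenever $l<L$, and that $y'\ge0$ on $[0,\theta_{L-1}+2\theta_L]$. If $e_4>q$, suppose in addition that $L\ge3$ and that $\pi_m(2)\ge0$ for all $m\ge2$. Then $I(L,m,n)\ge0$ for all $m,n$.*

*Proof.* All $\gamma_k$ are nonnegative by Proposition 4.1. We first show by induction on $k$ that $\pi_m(k)\ge0$ for $m\ge\max(k,L)$. This is known for $k\le1$, and for $k=2$ if $e_4>q$. For the remaining $k$ we have $1-e_4q^{k-3}\ge0$. Take $n=l+m-k$ in (3.5) and let $l\to\infty$. By (2.11),
$$\frac{1-e_4q^{2m-k-1}}{1-q^{m-k+1}}\pi_m(k)=\frac{q^{m-k+1}(1-e_4q^{k-3})}{1-q^{m-k+1}}\pi_m(k-2)+\frac{1-\beta q^{2m}}{1-q^{m+1}}\pi_{m+1}(k)+q^{m-1}F(q^m)\pi_m(k-1).$$
Here $F(q^m)\ge0$ by (2.2). So $\pi_m(k)\ge\alpha_m\pi_{m+1}(k)$ with $0<\alpha_m=1+O(q^m)$. Iterating gives $\pi_m(k)\ge\gamma_k\prod_{j\ge m}\alpha_j\ge0$. By symmetry $\pi_L(k)\ge0$ for all $k$.

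Next take $l=L\le n\le m\le L+n$ in (3.5). The coefficient on the left is positive. The three coefficients on the right are nonnegative, because $F(u,s,t)\ge0$ by (2.2), $s>q^2ut$, and
$$q^2t-e_4su=q^2t\,(1-e_4q^{L+m-n-3})\ge0 .$$
Hence
$$I(L,m,n)\ge\alpha\,I(L,m+1,n+1)+\alpha'\,I(L,m,n+1),$$
with $0\le\alpha=1+O(q^n)$ and $0\le\alpha'=O(q^n)$.

Let $\delta_j$ be the supremum of the negative parts of $I(L,m,n)$ over $m,n\ge L$ with $m+n\ge j$. Since $I$ is symmetric and vanishes for $|m-n|>L$, we get $\delta_j\le(1+O(q^{j/2}))\,\delta_{j+1}$. Also $\delta_j\to0$, by (2.11) and $\pi_L(k)\ge0$. So all $\delta_j$ vanish. The cases $\min(m,n)<L$ are covered by the hypothesis. ∎

## 5. The case $abcd\le q$

The second method starts from Askey's monotonicity criterion [1]. We apply it to the shifted polynomials $\tilde P_n$, and Proposition 3.2 then transfers the result to $P_n$. For this we need the inequalities which Askey's argument gives, in a form restricted to low degree.

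**Lemma 5.1.** *Consider any monic orthogonal polynomials with $B_i\le B_j$ and $C_i\le C_j$ whenever $i\le r$ and $i\le j$. Then for $l\le r$, $m\ge l$ and all $n$,*
$$I(l+1,m,n)\ge C_l\,I(l-1,m,n).$$
*Moreover $I(i,m,n)\ge0$ for $i\le r+1$ and all $m,n$.*

*Proof.* Suppress $n$, and let terms with an index $-1$ be zero. Put
$$\Delta(l,m)=I(l+1,m)-C_mI(l,m-1),\qquad\Delta'(l,m)=I(l+1,m)-I(l,m+1).$$
We show by induction on $l$ that both are nonnegative for $m\ge l$. This gives $I(l+1,\cdot)\ge0$ as well. Computing $\int XP_lP_mP_n\,d\mu$ in two ways, we find
$$\Delta(l,m)=(B_m-B_l)I(l,m)+I(l,m+1)-C_lI(l-1,m)\ge\Delta(l-1,m+1),$$
$$\Delta'(l,m)=(B_m-B_l)I(l,m)+C_mI(l,m-1)-C_lI(l-1,m)\ge C_l\,\Delta'(l-1,m-1).$$
This completes the induction. It also gives $I(l+1,m)\ge C_mI(l,m-1)\ge C_lI(l-1,m)$. ∎

**Lemma 5.2.** *If $e_4\le q$, then the sequence $\tilde C_n$ is nondecreasing.*

*Proof.* With $x=q^n\le q$, (2.3) and (2.1) give
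$$\tilde C_n=\frac{(1-x^2)(1-e_4^2x^2)}{(1-\beta x^2)(1-qe_4x^2)}\,\big(1-\psi(x)\big),\qquad\psi=U(s_0-s_1G)+G^2,$$
where $U(x)=x/((1+x)(1+e_4x))$ and $G(x)=xE(x)/(1+x)$. Both factors of $\tilde C_n$ are positive.

The first factor equals $(v-1-e_4^2)/(v-\beta-qe_4)$ with $v=x^{-2}+e_4^2x^2$. It is nonincreasing in $x$, because $1+e_4^2-\beta-qe_4=(1-\beta)(1-qe_4)\ge0$.

For the second factor we have
$$\psi'=U'(s_0-s_1G)+G'(2G-s_1U).$$
Here $U'>0$, and $s_0-s_1G\ge0$ by Lemma 2.1. Furthermore
$$G'=\frac{1-e_4x^4}{(1+x)^2}E(x,x,x^2),\qquad2G-s_1U=(1-e_4)(1-e_4x^2)\,U\,E(1,x,x).$$
Both are nonnegative on $(0,q]$ by Lemma 2.3. So $\psi'\ge0$. ∎

For the diagonal coefficients we use the variable $\nu=w^{-1}+qe_4w$, which is decreasing in $w\in(0,1]$. Let $\nu_1=1+qe_4$ be its value at $w=1$, and put
$$\mathcal B(\nu)=(1-e_4)\,w\,E(w,qw,-1)=\frac{(1-e_4)(1-q^2e_4)E(q)+s_1(\nu-\nu_1)}{\nu^2-e_4(1+q)^2}. \tag{5.1}$$
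By (2.6), $\tilde B_n=-q^{1/2}\mathcal B(\nu)$ at $w=q^n$. If $\nu'$ corresponds to $w'$, then
$$\frac{\mathcal B(\nu)-\mathcal B(\nu')}{\nu'-\nu}=(1-e_4)\,ww'\,E(w,qw,w',qw',-1). \tag{5.2}$$
These formulas hold for all $e_4$.

**Proposition 5.3.** *Let $e_4\le q$ and $L\ge2$. If $y\ge0$ on $[\theta_{L-1}+\theta_L-\theta_0,\Theta]$, then $I(L,m,n)\ge0$ for $m,n\ge L$.*

*Proof.* By (5.2) and (2.2), $\tilde B_i\le\tilde B_j$ for $i\le L-1$ and $j\ge i$. So Lemmas 5.1 and 5.2 apply to $\tilde P_n$ with $r=L-1$. Writing $\tilde I_i=\tilde I(i,m-1,n-1)$, we get
$$\tilde I_L\ge\tilde C_{L-1}\tilde I_{L-2}\ge0,\qquad\tilde I_{L-1}\ge0 .$$
Now take (3.2) for $l=L$ and $i=1$ with both signs, divide by $1+\xi_1$ and subtract. With $x=q^L$, (3.6) gives
$$\frac12\Big(\frac{1-\beta x}{1+\beta x}+\frac{1-x}{1+x}\Big)\zeta_1Z=(1-\beta x^2)\Big(\frac{\tilde I_L}{(1-x)(1+\beta x)}-\frac{\tilde C_{L-1}\tilde I_{L-2}}{(1+x)(1-\beta x)}\Big)+\big(\eta(x/q)-\tau(x)\big)\tilde I_{L-1}.$$
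The right hand side is nonnegative by $\beta\le1$ and (3.7). Since $\zeta_1>0$, we get $Z\ge0$. ∎

**Proposition 5.4.** *If $e_4\le q$, then (A) and (C) imply nonnegative linearisation.*

*Proof.* We prove $I(L,m,n)\ge0$ by induction on $L$, starting from Lemma 2.3. Suppose that Proposition 5.3 does not apply to $L\geq 2$. Then $y$ has a zero $\theta_*$ with
$$\theta_{L-1}+\theta_L-\theta_0<\theta_*\le0,\qquad y'(\theta_*)>0 .$$
For $0\le\theta\le\theta_{L-1}+2\theta_L$ we have $0\le\theta-\theta_*\le2\theta_0$. Hence
$$y'(\theta)=y'(\theta_*)\cosh\big(\varepsilon(\theta-\theta_*)\big)>0,$$
where for $e_4<0$ we use $2|\varepsilon|\theta_0<\pi/2$. So Proposition 4.2 applies. ∎

## 6. The case $abcd>q$

In this section $q<e_4<1$, and we assume (B) as well as (A) and (C).

### 6.1. Degree two

**Proposition 6.1.** *We have $g_2(2,m)\ge0$ for all $m\ge2$. Hence $I(2,m,n)\ge0$ for all $m,n$.*

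*Proof.* Let $w=q^{m-1}$, and let $\nu$, $\nu_1$ and $\mathcal B$ be as in (5.1). Put
$$P=E(q),\qquad\kappa=\frac{1+q+q^2}{(1+q)^2},\qquad\nu_*=\frac{(1+q^2)\nu_1}{2q},\qquad T=\frac{1+q^2}2\Big(\frac{1+q}q\,s_0+(2\kappa-1)Ps_1\Big).$$
Substituting (2.3) and (2.6) in (2.10) gives
$$\frac{\nu^2-\beta(1+q^2)^2}{(\nu-q-e_4)(\nu+\nu_*)}\,g_2(2,m)=\pi_2(2)-\frac T{\nu+\nu_*}-\kappa\Big(2qP-\frac{(1+q^2)s_1}{\nu+\nu_*}\Big)\mathcal B(\nu). \tag{6.1}$$
This is an identity between rational functions of $w$, checked by clearing denominators. The factor on the left is positive for $m\ge2$, since
$$w^2\big(\nu^2-\beta(1+q^2)^2\big)=(1-\beta w^2)(1-q^3e_4w^2),\qquad w(\nu-q-e_4)=(1-qw)(1-e_4w).$$
By (B) it therefore suffices to show that the right hand side $M(\nu)$ of (6.1) is nondecreasing for $\nu\ge q^{-1}+q^2e_4$. We have $P\ge0$ and
$$(\nu+\nu_*)^2M'=T-\kappa(1+q^2)s_1\mathcal B-\kappa(\nu+\nu_*)\big(2qP(\nu+\nu_*)-(1+q^2)s_1\big)\mathcal B'. \tag{6.2}$$

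*First let $s_1\ge0$.* Then $y(-\theta_0)\ge0$, so $y\ge0$ on $[-\theta_0,\Theta]$. By (5.2), $\mathcal B'\le0$ for $\nu\ge\nu_1$, and so $\mathcal B\le\mathcal B(\nu_1)=P$. The sum of the first two terms of (6.2) is thus at least
$$\frac{1+q^2}2\Big(\frac{1+q}q\,s_0-Ps_1\Big),$$
which is nonnegative by Lemma 2.1. For the last term, (2.1) gives
$$2qP(\nu+\nu_*)-(1+q^2)s_1=2q\nu P+(1+q)(1+q^2)F(q).$$
Condition (A) can be written as $(1+e_4)P+2F(q)\ge0$. Moreover
$$4q\nu\ge4(1+q^3e_4)\ge(1+q)(1+q^2)(1+e_4),$$
as one checks at $e_4=0$ and $e_4=1$. So the last term of (6.2) is nonnegative too.

*Now let $s_1=-\sigma<0$.* The function $(\nu-\nu_1)/(\nu^2-e_4(1+q)^2)$ is the product of $1/(\nu+\nu_1)$ and an increasing function with values in $[0,1]$. So (5.1) gives
$$\mathcal B\ge-\frac\sigma{\nu+\nu_1},\qquad\mathcal B'\le\frac\sigma{(\nu+\nu_1)^2}.$$
Put $\rho=(1+q)^2/(4q)\ge1$. Then
$$\frac{\nu+\nu_*}{\nu+\nu_1}\le\rho,\qquad2q\rho\le1+q^2,\qquad\nu+\nu_1\ge\frac{1+q}q .$$
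Using also $s_0\ge\sigma$ and $\kappa\le1$, we find from (6.2) that
$$\frac{(\nu+\nu_*)^2M'}{(1+q^2)\sigma}\ge\frac{1+q}{2q}-\Big(\frac12+\rho\Big)\kappa P-\frac{2q\rho\kappa\sigma}{1+q}. \tag{6.3}$$

By Lemma 2.1 we can write $e_1=(1-e_4)\alpha$ and $\sigma=2(1-e_4)\alpha'$, with $\alpha,\alpha'\ge0$ and $\alpha+\alpha'\le1$. Since $e_4>q$,
$$\kappa P\le\frac{(1+q)\alpha+2q\alpha'}{(1+q)^2},\qquad\sigma\le2(1-q)\alpha' .$$
The resulting lower bound for (6.3) is affine in $(\alpha,\alpha')$ and positive at the origin. At $(1,0)$ it equals $(\rho-\frac12)/(1+q)>0$. At $(0,1)$ it is at least
$$\frac1{2q}-\frac14-\frac{1-q^3}{1+q}=\frac{(2q^2-1)^2+3q^2-3q+1}{4q(1+q)}>0 .$$
So $M'\ge0$ in both cases. The integrals $I(2,m,n)$ with $m\ne n$ are nonnegative because $g_0,g_1\ge0$. ∎

**Lemma 6.2.** *If $e_3\le0$, then $\pi_m(2)\ge0$ for all $m\ge2$.*

*Proof.* We have $\pi_2(2)\ge0$ by Proposition 6.1 and (2.11). By (2.7) it suffices to show that
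$$\frac{1-x}{q+x}\,s_0+\frac1{1-q}\cdot\frac{1-x^2}{1-e_4x^2}\cdot\frac{e_1-e_3x}{1+x}\cdot\frac{qe_1-e_3x}{q+x}$$
is nonincreasing on $(0,q]$. The factor $(1-x^2)/(1-e_4x^2)$ is decreasing with values in $[0,1]$. The last two factors are nonnegative, with derivatives $-s_1/(1+x)^2$ and $-qs_1/(q+x)^2$. This settles the case $s_1\ge0$.

If $s_1<0$, these two factors are at most $\frac12(e_1-e_3)\le1-e_4<1-q$. The derivative of the whole expression is then at most
$$|s_1|\Big(-\frac{1+q}{(q+x)^2}+\frac1{(1+x)^2}+\frac q{(q+x)^2}\Big)\le0 .\qquad∎$$

### 6.2. Higher degree

**Proposition 6.3.** *If $e_4>q$, then (A), (B) and (C) imply nonnegative linearisation.*

*Proof.* If $e_3\le0$, then $y'\ge0$ on $[0,\infty)$. The result then follows by induction from Proposition 6.1, Lemma 6.2 and Proposition 4.2.

Let $e_3>0$. The shifted parameters satisfy (C), because $\tilde e_1,\tilde e_3\ge0$. They satisfy (A), because $\tilde E(1,1,q)=q^{1/2}E(q,q,q^2)\ge0$. Since $\tilde e_4<q$, Proposition 5.4 gives $\tilde I\ge0$.

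We use induction on the smallest degree. By Lemma 2.3 and Proposition 6.1 we may assume
$$3\le l\le m\le n\le l+m-2. \tag{6.4}$$
Put $Q_j=\chi_j\tilde P_{j-1}$, where $\chi_1=1$ and
$$\frac{\chi_{j+1}}{\chi_j}=\frac{1-\beta q^{2j}}{(1-q^j)(1+\beta q^j)}>0 .$$
By (3.6) and (2.3),
$$\frac{\chi_jK_j^+}{1+\xi_j^+}=Q_{j+1}-\tau(q^j)Q_j,\qquad\frac{\chi_jK_j^-}{1+\xi_j^-}=\varrho(q^{j-1})Q_{j-1}-\eta(q^{j-1})Q_j,$$
where $\varrho(x)=N(x)/((1+qx)(1+\beta x))$. Let
$$U(x)=\frac x{(1+qx)(1+\beta x)},\qquad t_0=s_0+(\beta-1)(1-q),\qquad t_1=q^{-1/2}(qe_1+e_3).$$
Then $U$ is increasing on $(0,1]$, $\ t_0\ge s_0$, $\ t_1\ge0$, and
$$\tau+\eta=t_1U,\qquad\varrho=1+\tau\eta-t_0U. \tag{6.5}$$

Put $w=q^{l-1}$, $u=q^m$ and $G_{ij}=\int Q_{l-1+i}Q_{m+j}Q_n\,d\tilde\mu\ge0$. Define
$$\begin{aligned}
Z_{10}&=G_{11}-\varrho(w)G_{00}+\big(\eta(w)-\tau(u)\big)G_{10},\\
Z_{01}&=G_{11}-\varrho(u)G_{00}+\big(\eta(u)-\tau(w)\big)G_{01},\\
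Z_{00}&=G_{10}-G_{01}-\big(\tau(w)-\tau(u)\big)G_{00}.
\end{aligned}$$
Up to positive factors these are left hand sides of (3.3). In each case $\xi_3=q^{-n}$, and $(\xi_1,\xi_2)$ is, respectively,
$$(\beta q^m,q^{-l}),\qquad(\beta q^{l-1},q^{-m-1}),\qquad(\beta q^{l-1},\beta q^m).$$
By (6.4) and $0<\beta q<1$, the three factors in front of $Z$ in (3.3) are positive in the first two cases. In the third case their signs are $-,+,-$. So $Z_{10}$, $Z_{01}$ and $Z_{00}$ are positive multiples of $I(l,m,n)$, $I(l-1,m+1,n)$ and $I(l-1,m,n)$. In particular $Z_{01},Z_{00}\ge0$ by the induction hypothesis.

From (6.5) we obtain
$$Z_{10}=Z_{01}+\big(\eta(w)-\tau(u)\big)Z_{00}+\big(U(w)-U(u)\big)\Big(t_1G_{01}+\big(t_0-t_1\tau(u)\big)G_{00}\Big).$$
We have $\eta(w)\ge\tau(u)$ by (3.7). By Lemma 2.1,
$$t_1\tau(u)\le t_1\eta(w)\le\frac{(1+w)(qe_1+e_3)}{1+qw}=s_1-\frac{(1-q)(e_1-e_3w)}{1+qw}\le s_0\le t_0 .$$
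So every term is nonnegative, and $I(l,m,n)\ge0$. ∎

## 7. Nonnegative linearisation

Propositions 2.2, 5.4 and 6.3 together prove the following theorem.

**Theorem 7.1.** *Let $0<q<1$. Let $a,b,c,d$ be real or occur in conjugate pairs, with absolute value at most $1$ and with no product of two of them equal to $1$. The Askey-Wilson polynomials $p_n=p_n(\cdot\,;a,b,c,d|q)$ have nonnegative linearisation coefficients if and only if*

- **(A)** *the coefficient of $p_1$ in $p_1^2$ is nonnegative;*
- **(B)** *the coefficient of $p_2$ in $p_2^2$ is nonnegative;*
- **(C)** $\ (a,b,c,d;q)_\infty\ge(-a,-b,-c,-d;q)_\infty$.

*Conditions (A) and (B) are given explicitly in Proposition 2.2. If $abcd\le q$, then (B) follows from (A) and (C).*

**Corollary 7.2.** *Under (A), (B) and (C), each $p_n(\cos\vartheta)$ is a cosine polynomial with nonnegative coefficients, so that $|p_n(x)|\le p_n(1)$ on $[-1,1]$. The polynomials $p_n(x)/p_n(1)$ define a polynomial hypergroup on $\mathbb Z_+$.*

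*Proof.* By (2.11) all $\pi_n(k)$ are nonnegative, so $p_n(1)>0$. The linearisation coefficients of $p_n/p_n(1)$ are then nonnegative and sum to $1$, see [13]. ∎

**Remark 7.3.** (i) Suppose that $\epsilon_np_n$, with $\epsilon_n=\pm1$, has nonnegative linearisation. The top coefficients force $\epsilon_n=\epsilon_1^n$. The choice $\epsilon_1=-1$ amounts to changing the signs of $x$ and of all four parameters. So Theorem 7.1 covers every real normalisation.

(ii) The three conditions are independent. Take $\phi(z)=1+\delta(z-tz^3)$, with $t$ fixed and $\delta>0$ small. Then (B) holds, (A) reads $t\ge-1/(2+q)$, and
$$\log\frac{H(1)}{H(-1)}=2\delta\Big(\frac1{1-q}-\frac t{1-q^3}\Big)+O(\delta^3).$$
So nonnegative linearisation holds for $-1/(2+q)\le t<1+q+q^2$. For smaller $t$ only (A) fails, and for $t>1+q+q^2$ only (C) fails. For the parameters $(1,-1,c,-c)$ with $q<c^2<1$ only (B) fails, by (6.1) and (2.7).

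(iii) Condition (C) is automatic if $e_1\ge0$ and $e_1+e_3\ge0$. The family of Koelink and Van der Jeugt [10, §5] has base $q^2$ and parameters
$$q\sqrt{p/r},\quad q\sqrt{r/p},\quad-q/\sqrt{pr},\quad-q\sqrt{pr}.$$
Here $e_1=q(p-1)(r-1)/\sqrt{pr}$, $\ e_3=q^2e_1$ and $e_4=q^4$. When these parameters lie in the unit disc, Theorem 7.1 gives nonnegative linearisation exactly for $(p-1)(r-1)\ge0$. The case $p=r$ is noted in [10].

(iv) If a parameter lies outside the unit disc, the measure has mass points, and Theorem 7.1 does not extend as it stands. For $(-1-\delta,1,0,0)$ with small $\delta>0$ all three conditions hold. However $H(1)+H(-1)<0$, so $\gamma_{2k}<0$ for large $k$.

The proof of Proposition 4.2 uses the bound on the parameters only through Proposition 4.1. So if $e_3\le0\le e_4\le q$, with or without mass points, nonnegative linearisation is equivalent to nonnegativity of the Taylor coefficients of $(az,bz,cz,dz;q)_\infty/(z^2;q)_\infty$. We leave the remaining cases with mass points open.
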